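\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thmSN}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\VV{{\mathbb V}}
\newcommand\WW{{\mathbb W}}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cV{{\mathcal V}}
\newcommand\wt{\widetilde}
\newcommand\Prym{\operatorname{Prym}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Hpar{H^1_{\mathrm{par}}}
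\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[The Schottky problem for finite group actions]
{A differential solution of the Schottky problem\\ for curves with an
arbitrary finite\\ group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords:} Schottky problem, curves with automorphisms,
generalized Prym varieties, period maps, isomonodromy.}
\subjclass[2020]{Primary: 14H42, 14H37; Secondary: 14H40, 14D07, 34M56}

\begin{abstract}
A finite group acting on a curve, together with a rational
representation, determines a generalized Prym variety. The complete
families of these abelian varieties are characterized, for all finite
groups at once and for quotient curves of large genus, by a first order
algebraic condition on the period map: its codifferential must be a
multiplication map for sections of two sufficiently positive vector
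bundles on a curve. The condition involves no group and no covering.
Both are recovered from a flat connection that is built out of the
period map.
\end{abstract}

\maketitle

\section{Introduction}

The Schottky problem asks how to recognize Jacobians among abelian
varieties. Shiota answered it by means of the KP equation (\cite{Sh})
and Krichever by means of trisecants (\cite{K2}). Further criteria, in
terms of theta functions and theta divisors, have appeared recently
(\cite{GS,HJ,MP}).

If a finite group $G$ acts on a curve $\wt C$, every rational
representation $V$ of $G$ defines, up to isogeny, a \emph{generalized
Prym variety} $\Prym(V)$, with first cohomology
$(H^1(\wt C,\Q)\otimes V)^G$. The Jacobian of $\wt C$ is the case
$V=\Q[G]$. The classical Prym varieties and all the factors of the group
algebra decomposition (\cite{LR}) are also of this form. Prym varieties
of coverings were described as orbits in the Sato Grassmannian in
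\cite{LM}. G\'omez Gonz\'alez, Mu\~noz Porras, Plaza Mart\'{\i}n,
Recillas and Rodr\'{\i}guez characterized the Jacobians of curves with an
automorphism by an infinite hierarchy of differential equations, and
asked for a reduction to finitely many (\cite{GMPRR}). Finite criteria
are known for several classes of involutions (\cite{K1,GK,K3}). We know
of none for a general pair $(G,V)$.

This paper gives one, when the genus of $\wt C/G$ is large in terms of
$\dim V$. The equations are imposed on the periods as functions of the
moduli. Let $\cA\to S$ be an abelian scheme. The codifferential of its
period map at $s\in S$ is a linear map
$$
\theta_s\colon H^0(\cA_s,\Omega^1)\otimes H^1(\cA_s,\cO)^*
\longrightarrow T_s^*S .
$$
We say that $\theta_s$ is \emph{of curve type $(h,r)$} if it is
isomorphic to the multiplication map
$$
H^0(C,E)\otimes H^0(C,E')\longrightarrow H^0(C,L)
$$
for some curve $C$ of genus $h$, some vector bundles $E,E'$ of rank $r$,
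and some pairing of them with values in a line bundle $L$, subject to
the three non-degeneracy conditions of Definition~\ref{def:type}.

Let $j(r)$ be Jordan's constant, so that every finite subgroup of
$\GL_r(\C)$ has an abelian normal subgroup of index at most $j(r)$. Put
$h_0(r)=64r+5j(r)+75$.

\begin{thmSN}[Characterization]
Let $\cA\to S$ be an abelian scheme over a smooth complex variety, and
let $h\geq\max(r^2,h_0(r))$. The following are equivalent.
\begin{enumerate}
\item For general $s\in S$, the map $\theta_s$ is of curve type $(h,r)$.
\item There are a finite group $G$, a faithful rational representation
$V$ of dimension $r$ and, after an \'etale base change, a complete family
over $S$ of $G$-covers of curves of genus $h$, such that $\cA$ is
isogenous to $\Prym(V)$.
\end{enumerate}
The implication $(1)\Rightarrow(2)$ holds as soon as $h\geq\max(2,r^2)$.
\end{thmSN}

Here ``complete'' means that the family has all the moduli of the
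quotient curve and of the branch points. Neither the order of $G$ nor the
number of branch points is restricted. Condition (1) does not mention a
group, a covering, or even the canonical bundle of $C$. It amounts to
finitely many polynomial equations and inequations in the first
derivatives of the period matrix (Lemma~\ref{lem:families}).

The same result is proved for a single complex summand of the cohomology
(Theorems~\ref{thm:necessary} and~\ref{thm:complex}). In particular, the
eigenspaces of sufficiently ramified cyclic covers of every order are
characterized for every $h\geq2$ (Corollary~\ref{cor:cyclic}).

The proof runs Rauch's variational formulae (\cite{R}) backwards. The
points of $C$ define vector fields on $S$. In \S4 the equality of mixed
partial derivatives is shown to force a variational formula along these
fields, with a kernel on $C\times C$ that plays the role of the
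fundamental bidifferential (compare \cite{CPT}). If this kernel has a
double pole on the diagonal, it produces an isomonodromic family of
connections. Otherwise it produces a Lax equation on a fixed curve. In
\S5 the second case is excluded by Hodge theory, and in the first the
monodromy is finite by a theorem of Landesman and Litt (\cite{LL}).
Rational structures are treated in \S6. The implication
$(2)\Rightarrow(1)$ is proved by degeneration in \S3.

The closest earlier work is that of Landesman, Litt and Sawin
(\cite{LLS}). They start from a variation of Hodge structure already
known to come from a family of covers, and recover the representation
from derivatives along Schiffer variations. Theirs is a Torelli theorem,
and ours is the corresponding Schottky theorem. The use of $\theta_s$ as
an invariant goes back to \cite{CGGH}; see \cite{SB,BS} for related uses
of Schiffer variations. The commutation relation \eqref{eq:GT} below is
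of the kind that Odesskii takes as the definition of a Gibbons--Tsarev
structure (\cite{O}).

Two limitations should be stated. The theorem characterizes families, up
to isogeny; it is not the test on a single theta function that was
proposed in \cite{GMPRR}. Also, although the local results of \S4 hold in
every genus, no global classification is claimed for $h<\max(2,r^2)$.

\section{Preliminary results}

\subsection{Variations of Hodge structure}\label{sec:vhs}

Except in \S4, $S$ is a smooth connected quasi-projective variety over
$\C$. A \emph{base change} replaces $S$ by another such variety, \'etale
over it. A \emph{variation} is a non-zero direct summand $H$ of the
complex variation of Hodge structure $H^1(\cA_s,\C)$ of an abelian scheme
over $S$. We write $\nabla^H$ for its connection, $F=H^{1,0}$ for its
Hodge bundle, and $F'\subset H^*\otimes\cO_S$ for the annihilator of $F$.
The codifferential of the period map is
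\begin{equation}\label{eq:theta}
\theta\colon F\otimes F'\to\Omega^1_S,\qquad
\theta(f\otimes f')=f'(\nabla^Hf).
\end{equation}
All these objects are algebraic, since the Gauss--Manin connection has
regular singularities.

We use the following results of Deligne (\cite{D2}, 1.11--1.13). The
local system of a polarizable complex variation of Hodge structure on $S$
is semisimple. Each irreducible constituent $M$ carries such a structure,
unique up to renumbering, and the given one is a direct sum of these.

Let $\ell(M)$ be the difference between the largest and the smallest
Hodge index of $M$. It is additive in tensor products, and $\ell(M)=0$
implies that $M$ is unitary. The constituents of a variation have
$\ell\leq1$. If they all have $\ell=1$, the Hodge decomposition is
determined by the local system. After a base change the Zariski closure
of the monodromy group is connected, and then the constituents stay
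irreducible under further base changes.

\begin{thm}[\cite{LL}, Theorem 1.2.1 and its corollary in \S1.3]
\label{thm:LL}
Let $\cC\to S$ be a smooth proper family of curves of genus $h$, and let
$D$ be a union of $n$ disjoint sections such that $S\to\cM_{h,n}$ is
dominant. A complex local system on $\cC-D$ of rank less than
$\sqrt{h+1}$ has finite monodromy on every fibre.
\end{thm}

\subsection{Generalized Prym varieties}\label{sec:prym}

Let $\rho\colon\wt C\to C$ be a connected $G$-cover of a curve of genus
$h\geq2$, with reduced branch divisor $D$ of degree $n$. A family of such
covers over $S$, with numbered branch points, is \emph{complete} if the
map from $S$ to the stack $\cM_{h,n}$ is \'etale. A complex
representation $V$ of $G$ gives a variation
$$
H(V)=(H^1(\wt C,\C)\otimes V)^G .
$$
Here $F=H^0(E)$ and $F'=H^0(E')$, where
\begin{equation}\label{eq:EE}
E=(\rho_*K_{\wt C}\otimes V)^G,\qquad
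E'=(\rho_*K_{\wt C}\otimes V^*)^G .
\end{equation}
Multiplication and contraction give a pairing
$$
E\otimes E'\to L=(\rho_*K_{\wt C}^2)^G=K_C^2(D).
$$
It is perfect off $D$. If $V$ is faithful it is surjective: at a point of
ramification index $e$, a non-trivial eigenvalue of the stabilizer gives
a product $z^{a-1}dz\cdot z^{e-a-1}dz$ with $0<a<e$, which generates $L$.

By the standard formula for the period map of curves, $\theta$ is, up to
a constant, the multiplication map into $H^0(L)$ followed by the
transpose of the Kodaira--Spencer map. The latter is bijective for a
complete family.

Let $\mu^-$ denote the least slope of a quotient bundle. By duality
$E^*\otimes K_C=(\rho_*\cO\otimes V^*)^G$, and the pull-back of this
bundle embeds in a trivial one. Hence
\begin{equation}\label{eq:slope}
\mu^-(E)\geq2h-2,\qquad \mu^-(E')\geq 2h-2 .
\end{equation}
In particular, both Hodge numbers of $H(V)$ are at least $(h-1)\dim V$.

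\begin{thm}[\cite{B}, Theorem 2.1]\label{thm:Butler}
Let $E_1,E_2$ be vector bundles on a smooth projective curve of genus
$h$, with $\mu^-(E_i)>2h$. Then
$H^0(E_1)\otimes H^0(E_2)\to H^0(E_1\otimes E_2)$ is surjective.
\end{thm}

\subsection{Maps of curve type}

\begin{defn}\label{def:type}
A linear map $\theta\colon F\otimes F'\to T^*$ is \emph{of curve type
$(h,r)$} if, under isomorphisms of the three vector spaces, it becomes
the map $H^0(E)\otimes H^0(E')\to H^0(L)$ induced by a pairing
$\la\ ,\ \ra\colon E\otimes E'\to L$. Here $E,E'$ are vector bundles of
rank $r\geq1$ and $L$ is a line bundle on a smooth connected projective
curve $C$ of genus $h$, and the following hold.
\begin{enumerate}
\item[(T1)] The pairing is surjective, and perfect at a general point.
\item[(T2)] For each effective divisor $Z$ of degree $4$, the maps
$H^0(E)\to H^0(E|_Z)$ and $H^0(E')\to H^0(E'|_Z)$ are surjective.
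\item[(T3)] For some points $p\neq q$ the map
$$
H^0(E(-p-q))\otimes H^0(E'(-p-q))\to H^0(L(-2p-2q))
$$
is surjective.
\end{enumerate}
\end{defn}

By (T1) and (T2), products of sections generate $L|_Z$ whenever
$\deg Z=4$. Together with (T3), this shows that $\theta$ is surjective.

\begin{rem}
The bundle $L$ embeds $C$ in the projective space of lines in $T$. As
bilinear forms on $F\times F'$, the points of $C$ have rank at most $r$.
Condition (T3) says that the variety of chords of $C$ is a generically
reduced component of the scheme of directions of rank at most $2r$.
\end{rem}

\begin{exam}\label{ex:line}
Let $E,E'$ be line bundles of degree at least $2h+3$, and let
$L=E\otimes E'$. The three conditions hold, the last one by
Theorem~\ref{thm:Butler}.
\end{exam}

\begin{lem}\label{lem:families}
The maps of curve type $(h,r)$ form a constructible subset of
$\Hom(F\otimes F',T^*)$. If the map $\theta_s$ of a variation is of curve
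type $(h,r)$ for general $s$, then after a base change the data of
Definition~\ref{def:type} form an algebraic family over $S$, on a smooth
family of curves $\pi\colon\cC\to S$, with
$$
F=\pi_*E,\qquad F'=\pi_*E',\qquad\Omega^1_S=\pi_*L .
$$
\end{lem}

\begin{proof}
The bundles $E,E',L$ are quotients of the trivial bundles with fibres
$F,F',T^*$, and Riemann--Roch bounds their degrees. So the embedded
curve, the two quotients and the pairing are parametrized, through
Hilbert and Quot schemes, by a scheme of finite type. The conditions on
them are constructible, and the first claim is Chevalley's theorem. For
the second, the variety of pairs ($s$, data for $\theta_s$) dominates
$S$. Take a multisection and shrink it.
\end{proof}

\section{Tangent spaces to the moduli of curves with automorphisms}

In this section $V$ is a faithful complex representation of $G$ of
dimension $r$, and $\wt C\to C$ is a $G$-cover with $h\geq h_0(r)$. We
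show that a general deformation of this cover satisfies (T2) and (T3).
Put
$$
j=j(r),\qquad k=10r+13,\qquad d=r+j,\qquad N=3d+6k-3,
$$
so that $h_0(r)=N+r+2j$. Let $G_0\subset G$ be an abelian normal subgroup
of index $m\leq j$. It is generated by $r$ elements, so $G$ is generated
by $d$ elements.

\subsection{A degenerate cover}

The pigeonhole argument in the next lemma follows Dunfield and Thurston
(\cite{DT}, Proposition 6.16).

\begin{lem}\label{lem:handles}
The surface $C-D$ contains a subsurface of genus $N$, with one boundary
component, over which the cover is trivial.
\end{lem}

\begin{proof}
Consider first the monodromy in $G/G_0$, on any connected surface of
genus at least $2m$. Let $c_1,\dots,c_m$ be disjoint simple closed curves
with connected complement. Join them to a base point so that every
product $c_ic_{i+1}\cdots c_l$ is represented by a band sum, which is a
simple non-separating curve. Two of the $m+1$ products $c_1\cdots c_l$,
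$0\leq l\leq m$, have the same monodromy. Hence one of the band sums has
trivial monodromy.

Cutting along it and repeating, we find disjoint curves $a_1,\dots,a_m$
with connected complement and trivial monodromy. Now apply the argument
to disjoint curves dual to the $a_i$, with bands avoiding the $a_i$. It
gives a simple curve with trivial monodromy that meets some $a_i$ exactly
once. A neighbourhood of these two curves is a one-holed torus with
trivial monodromy.

Since $h\geq N+r+2m$, we can split off $N+r$ such tori. Joining them
gives a subsurface of genus $N+r$ whose monodromy lies in $G_0$. This
monodromy is given by reducing $r$ integral cohomology classes. The
symplectic group is transitive on primitive vectors, so by induction
these classes lie in the span of the first $r$ pairs of some symplectic
basis. Realize this basis by a mapping class, and keep the other $N$
handles.
\end{proof}

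Collapsing this subsurface gives a connected $G$-cover $\wt Y_1\to Y_1$,
where $Y_1$ has genus $h-N\geq2$. For $i=2,3,4$ let $\wt Y_i\to Y_i$ be a
connected \'etale $G$-cover of a curve of genus $d$, with trivial
monodromy along the $d$ cycles of type $a$. For each pair $i<l$ choose
$k$ general points $(x,y)\in\wt Y_i\times\wt Y_l$, and glue $\gamma x$ to
$\gamma y$ for all $\gamma\in G$. We get a $G$-cover
$\rho\colon\wt Y\to Y$ of a nodal curve with four components, \'etale
over the nodes.

\begin{lem}\label{lem:type}
The smoothings of $\wt Y\to Y$ have the topological type of $\wt C\to C$.
\end{lem}

\begin{proof}
Consider the covers of irreducible $N$-nodal curves that are \'etale over
the nodes and whose normalization has the type of $\wt Y_1\to Y_1$. They
form a connected family, because $\wt Y_1$ is connected. So their
smoothings all have the same type. By Lemma~\ref{lem:handles},
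$\wt C\to C$ degenerates to one of them. From $\wt Y\to Y$ we reach
another, by pinching the $a$-cycles of $Y_2,Y_3,Y_4$ and then smoothing
one node between $Y_1$ and each of the other components.
\end{proof}

\subsection{Multiplication of sections}

For non-empty $I\subset\{1,2,3,4\}$ let $Y_I=\bigcup_{i\in I}Y_i$. Define
$E_I$, $E'_I$, $L_I$ as in \S\ref{sec:prym}, using the dualizing sheaf of
the connected curve $\wt Y_I$. For the whole curve the subscript is
omitted. Put
$$
W_I=E_I^*\otimes\omega_{Y_I}=(\rho_*\cO_{\wt Y_I}\otimes V^*)^G .
$$
Then $H^0(W_I)=(V^*)^G$ for every $I$. Each statement below about $E$
holds for $E'$ as well.

\begin{lem}\label{lem:ample}
Let $|I|\geq2$, and let $Z$ be an effective Cartier divisor on $Y_I$ of
degree at most $4$ on each component. Then $H^0(W_I(Z))=H^0(W_I)$.
\end{lem}

\begin{proof}
A section gives equivariant meromorphic maps
$\varphi_i\colon\wt Y_i\to V^*$. We have $h^0(W_i(Z))\leq5r$. So, as $Z$
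varies, the possible $\varphi_i$ form a family of dimension at most
$5r+4$, which does not depend on the gluing. For $i\neq l$, the equality
$\varphi_i(x)=\varphi_l(y)$ holds at $k-4$ or more of the gluing points.
Unless both maps are constant, it is a non-trivial condition on $(x,y)$.
Since $k-4>2(5r+4)$ and the gluing points are general, both maps are
constant. The constants are then equal and $G$-invariant.
\end{proof}

A subscheme of length $4$ in $Y$ lies in a divisor $Z$ as in the lemma:
where it has length $l$ at a node $xy=0$, use $x^l+y^l$. By Serre
duality, $H^0(E)$ therefore surjects onto the restriction of $E$ to every
subscheme of length $4$.

\begin{lem}\label{lem:component}
If $X,X'$ are divisors of degree at least $3$ on $Y_i$, then
$$
H^0(E_i(X))\otimes H^0(E'_i(X'))\to H^0(L_i(X+X'))
$$
is surjective.
\end{lem}

\begin{proof}
Let $M$ be the kernel of $E_i\otimes E'_i\to L_i$. By \eqref{eq:slope}
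and Theorem~\ref{thm:Butler}, it is enough to prove that
$H^1(M(X+X'))=0$. The bundle $M^*\otimes K^2$ is the quotient of
$W_i\otimes W'_i$ by the line subbundle of scalar endomorphisms. So it
embeds in $(\rho_*\cO\otimes(\End V/\C))^G$, and has no subsheaf of
positive degree. Hence $H^0(M^*\otimes K(-X-X'))=0$.
\end{proof}

\begin{prop}\label{prop:nodal}
For general $p,q\in Y_1$ and $Z=p+q$, the map
$H^0(E(-Z))\otimes H^0(E'(-Z))\to H^0(L(-2Z))$ is surjective.
\end{prop}

\begin{proof}
On a subcurve not containing $Y_1$ we read $Z$ as $0$. Let $I$ be
non-empty and different from $\{1\}$, and let $i\notin I$. The sections
of $E(-Z)$ that vanish on the components outside $I\cup\{i\}$ form the
space $H^0(E_{I\cup\{i\}}(-Z))$. There is an exact sequence
$$
0\to E_I(-Z)\to E_{I\cup\{i\}}(-Z)\to E_i(Y_i\cap Y_I-Z)\to0 .
$$
It is exact on global sections. Indeed, by duality this means that
$H^0(W_{I\cup\{i\}}(Z))\to H^0(W_I(Z))$ is onto, and the target consists
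of constants. This is clear if $1\notin I$, and it is
Lemma~\ref{lem:ample} otherwise.

Apply this to $E$ with a set $I$, and to $E'$ with a set $I'$, chosen as
follows.
$$
\begin{array}{c|cccc}
i&1&2&3&4\\ \hline
I&\{3,4\}&\{1,4\}&\{1,2\}&\{1,2,3\}\\
I'&\{2\}&\{1,3\}&\{1,2,4\}&\{1,2,3\}
\end{array}
$$
Each $l<i$ lies in both sets, and each $l>i$ in exactly one. So the
products vanish on the components $Y_l$ with $l>i$. By
Lemma~\ref{lem:component}, their restrictions to $Y_i$ span all the
sections of $L(-2Z)|_{Y_i}$ that vanish where $Y_i$ meets those
components. Given a section of $L(-2Z)$, we can therefore subtract sums
of products to make it vanish on $Y_4$, then on $Y_3$, $Y_2$ and $Y_1$.
\end{proof}

\begin{thm}\label{thm:necessary}
Let $V$ be a faithful complex representation of $G$ of dimension $r$. For
a complete family of $G$-covers of curves of genus $h\geq h_0(r)$, the
map $\theta_s$ of $H(V)$ is of curve type $(h,r)$ for general $s$.
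\end{thm}

\begin{proof}
Condition (T1) was checked in \S\ref{sec:prym}. The bundles $E,E',L$
extend to a smoothing of $\wt Y\to Y$. The dimension
$h^1(E)=\dim(V^*)^G$ is constant in it, and so is $h^1(E')$. Also
$H^1(Y,L(-2Z))=0$, because the Serre dual bundle has negative degree on
each component. The surjectivity statements proved on $Y$ are therefore
open, and give (T2) and (T3) on nearby smooth fibres. By
Lemma~\ref{lem:type}, these fibres lie in the irreducible Hurwitz space
dominated by $S$. On that space both conditions are Zariski open.
\end{proof}

\section{Period maps of curve type and flat connections}

This section uses no Hodge theory, and $h$ is arbitrary. Let $S$ be a
connected complex manifold, $H$ a local system on it, and
$F\subset H\otimes\cO_S$ a holomorphic subbundle. Define $F'$ and
$\theta$ as in \eqref{eq:theta}. We assume that $\theta$ is of curve type
in a holomorphic family $\pi\colon\cC\to S$, as in
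Lemma~\ref{lem:families}. We write $K$ for the relative canonical bundle
and $\Delta\subset\cC\times_S\cC$ for the diagonal.

\subsection{The variational equations}

We work in local coordinates $(s,p)$ on $\cC$ and in local frames of
$E,E',L$. A section $f$ of $F$ is then also a vector function $f(s,p)$,
written $f(p)$. Evaluation at $q$ is a linear form on
$H^0(C_s,L)=T^*_sS$. It defines a vector field $v(q)$ on $S$, depending
on the parameter $q$. These fields span the tangent bundle. The
expression $v(q)f(p)$ means the derivative with $p$ held fixed.

Locally on $S$, choose a constant splitting $H=F_0\oplus Q$ with $Q$
complementary to $F$. Call a section $f$ of $F$ \emph{normalized} if its
component in $F_0$ is constant. Call a section $f'$ of $F'$ normalized if
its restriction to $Q$ is constant. Every element of a fibre extends to a
unique normalized section. For normalized sections we have
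\begin{equation}\label{eq:GM}
\nabla^H_{v(q)}f\in Q,\qquad
f'(\nabla^H_{v(q)}f)=\la f(q),f'(q)\ra .
\end{equation}
Moreover, the form $\theta(f\otimes f')$ is closed, since it is the
differential of the value of $f'$ on the $Q$-component of $f$.

\begin{prop}\label{prop:variation}
There are unique functions $\Gamma,\lambda$ and matrices $c,c',b,b'$,
holomorphic in $(s,q,p)$ off $\Delta$, with the following properties.
First,
\begin{multline}\label{eq:GT}
[v(q),v(p)]+\big(\Gamma(q,p)\partial_p+\lambda(q,p)\big)v(p)\\
-\big(\Gamma(p,q)\partial_q+\lambda(p,q)\big)v(q)=0 .
\end{multline}
Second, put $\wt v(q)=v(q)+\Gamma(q,p)\partial_p$ and
$$
\cD(q)=\wt v(q)+c(q,p),\qquad \cD'(q)=\wt v(q)+c'(q,p).
$$
Then all normalized sections satisfy
\begin{equation}\label{eq:Rauch}
\cD(q)f(p)=b(q,p)f(q),\qquad \cD'(q)f'(p)=b'(q,p)f'(q).
\end{equation}
Furthermore, for any local sections $e,e'$ of $E,E'$ near $p$,
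\begin{equation}\label{eq:Leibniz}
(\wt v(q)+\lambda(q,p))\la e,e'\ra
=\la\cD(q)e,e'\ra+\la e,\cD'(q)e'\ra .
\end{equation}
\end{prop}

\begin{proof}
Let $f,f'$ be normalized and put $\alpha=\la f,f'\ra$. As a form on $S$
it is closed, so
$$
v(q)\alpha(p)-v(p)\alpha(q)=\alpha([v(q),v(p)]).
$$
At a given $s$, the left side is zero if $f$ and $f'$ both vanish at $p$
and $q$. Condition (T3) holds for general $(s,q,p)$. Hence the vector
$[v(q),v(p)]$ annihilates $H^0(L(-2p-2q))$, at first generically and then
everywhere off $\Delta$. It is therefore a unique combination of the four
independent vectors $v(p),\partial_pv(p),v(q),\partial_qv(q)$. By
antisymmetry the combination has the form \eqref{eq:GT}. Substituting, we
obtain
\begin{equation}\label{eq:symmetry}
(\wt v(q)+\lambda(q,p))\la f(p),f'(p)\ra
=(\wt v(p)+\lambda(p,q))\la f(q),f'(q)\ra .
\end{equation}

Suppose that $f$ and $f'$ vanish at $(s,q)$. Then the right side is zero
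at $s$. If also $f(p)=0$, we get $\la\wt v(q)f(p),f'(p)\ra=0$, where
$f'(p)$ is arbitrary by (T2). Thus the linear map $f\mapsto\wt v(q)f(p)$
vanishes on $H^0(E(-p-q))$. This holds where the pairing is perfect at
$p$, and then everywhere off $\Delta$ by continuity. By (T2), this map is
a unique linear function of $f(p)$ and $f(q)$. This gives
\eqref{eq:Rauch} for $f$, and the argument for $f'$ is the same.

The difference of the two sides of \eqref{eq:Leibniz} depends only on the
values of $e$ and $e'$ at the point. It vanishes for normalized sections
that are zero at $q$, and their values at $p$ are arbitrary.
\end{proof}

\begin{rem}\label{rem:intrinsic}
By \eqref{eq:GM} and \eqref{eq:Rauch}, every local section $f$ of $F$
that vanishes at $(s,q)$ satisfies
$$
\cD(q)f=\nabla^H_{v(q)}f\quad\text{on }C_s .
$$
By (T2), this determines $\cD(q)$ among the first order operators on $E$
whose symbol is a vector field lifting $v(q)$. So $\cD(q)$ does not
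depend on the splitting or on the coordinates, and it transforms in $q$
as a section of $L$. It is algebraic when the data and $\nabla^H$ are.
\end{rem}

\begin{prop}\label{prop:poles}
Along $\Delta$, the functions $\Gamma$ and $c-\partial_p\Gamma$ have at
most simple poles, and $b-c$ is holomorphic. There is a holomorphic
section $B(q,p)$ of $(E'\boxtimes E)(2\Delta)$ such that
$$
b(q,p)e=\la e,B(q,p)\ra\qquad\text{for } e\in E_q .
$$
\end{prop}

\begin{proof}
Use one chart for $p$ and $q$, and put $\varepsilon=q-p$. By (T2), the
components of
$$
f(p),\qquad\partial_pf(p),\qquad
f^{[2]}=\varepsilon^{-2}\big(f(q)-f(p)-\varepsilon\partial_pf(p)\big)
$$
are independent holomorphic linear forms on $F$, including on $\Delta$.
By \eqref{eq:Rauch} and continuity,
$$
v(q)f(p)=a_0f(p)+a_1\partial_pf(p)+a_2f^{[2]}
$$
with holomorphic matrices $a_i$. Comparing coefficients gives
$$
\Gamma=a_2/\varepsilon-a_1,\qquad
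b=(\Gamma+a_1)/\varepsilon,\qquad c=b-a_0 .
$$
Since
$\partial_p\Gamma=(\Gamma+\partial_p(\varepsilon\Gamma))/\varepsilon$,
the first claims follow.

Define $B$ by the stated formula where the pairing is perfect at $q$.
Insert \eqref{eq:Leibniz} and \eqref{eq:Rauch} in \eqref{eq:symmetry},
and take $f(p)=0$. The result is
$\la b(q,p)e,e'\ra=\la e,b'(p,q)e'\ra$ for $e\in E_q$ and $e'\in E'_p$.
Hence $b'(p,q)e'=\la B(q,p),e'\ra$, so $B$ is also regular where the
pairing is perfect at $p$. The remaining set has codimension two.
\end{proof}

The residue
$$
\mu(p)=\lim_{q\to p}\,(q-p)\,\Gamma(q,p)
$$
is a global section of $L\otimes K^{-2}$ on $\cC$. It is also the
coefficient of the double pole of $b$.

\begin{prop}\label{prop:commute}
Put $\Gamma_{12}=\Gamma(q_1,q_2)$, and similarly for the other
coefficients. Then
\begin{multline}\label{eq:commute}
[\cD(q_1),\cD(q_2)]+(\Gamma_{12}\partial_{q_2}+\lambda_{12})\cD(q_2)\\
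-(\Gamma_{21}\partial_{q_1}+\lambda_{21})\cD(q_1)=0,
\end{multline}
where $\partial_{q_i}$ acts on the coefficients of $\cD(q_i)$. Moreover,
\begin{equation}\label{eq:mu}
\big(\wt v(q)+\lambda(q,p)-2\partial_p\Gamma(q,p)\big)\mu(p)=0 .
\end{equation}
\end{prop}

\begin{proof}
Let $R$ be the left side of \eqref{eq:commute}. By \eqref{eq:GT}, it is a
first order operator that involves only $\partial_p$. Apply it to a
normalized $f$ and use \eqref{eq:Rauch}. Derivatives of $f$ at $q_2$
occur only in the term
$$
b(q_2,p)\big(v(q_1)+\Gamma_{12}\partial_{q_2}\big)f(q_2).
$$
By \eqref{eq:Rauch} again, this is a linear function of $f(q_1)$ and
$f(q_2)$. The same holds for the derivatives at $q_1$. So $Rf(p)=0$
whenever $f$ vanishes at $q_1$ and $q_2$. By (T2), such $f$ have
arbitrary $1$-jets at $p$ along the fibre. Therefore $R=0$.

Now take the polar part, along $q_2=p$, of the coefficient of
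$\partial_p$ in $R$. Put $\varepsilon=q_2-p$ and
$\Gamma_1=\Gamma(q_1,\cdot)$. The polar part is that of
$$
\frac{\wt v(q_1)\mu-\mu\,\partial_p\Gamma_1+\lambda(q_1,p)\mu}
{\varepsilon}
+\frac{(\Gamma_1(p)-\Gamma_1(q_2))\,\mu}{\varepsilon^2}.
$$
Its vanishing is \eqref{eq:mu}.
\end{proof}

\subsection{The isospectral and isomonodromic cases}

\begin{thm}[isospectral case]\label{thm:isospectral}
Suppose that $\mu=0$. Then the fields $\wt v(q)$ span a foliation
transverse to the fibres, so that locally on $S$ we have $\cC=C\times S$
and $\Gamma=0$. The matrices $b$ and $c$ have at most simple poles. Their
common residue $\varphi\colon E\to E\otimes L\otimes K^{-1}$ satisfies
the Lax equation
\begin{equation}\label{eq:Lax}
v(q)\varphi+[c(q,p),\varphi]+\lambda(q,p)\varphi=0 .
\end{equation}
\end{thm}

\begin{proof}
For fixed $(s,p)$, the map $q\mapsto\wt v(q)$ is a holomorphic section of
$L$ with values in $T_{(s,p)}\cC$. Since $H^0(L)=T_s^*S$, it is a linear
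function of $v(q)$. This gives a horizontal distribution, which is
integrable by \eqref{eq:commute}. Its leaves trivialize the proper family
$\cC$ locally on $S$. The claim on the poles is
Proposition~\ref{prop:poles}. Equation \eqref{eq:Lax} is the residue of
\eqref{eq:commute} along $q_2=p$.
\end{proof}

If $\mu\neq0$, let $D$ be the reduced divisor of its zeros. After
shrinking $S$, or after a base change in the algebraic case, we may
assume that $D$ is a disjoint union of sections.

\begin{thm}[isomonodromic case]\label{thm:isomonodromic}
Suppose that $\mu\neq0$, and put $\cV=E\otimes K^{-1}$.
\begin{enumerate}
\item The fields $\wt v(q)$, $q\notin D$, are tangent to $D$. The
Kodaira--Spencer class of $v(q)$ is a non-zero multiple of evaluation at
$q$ on $H^0(C_s,K^2(D))$. In particular, the Kodaira--Spencer map of
$(\cC,D)$ is surjective.
\item There is a flat connection $\nabla$ on $\cV$ over $\cC-D$ for which
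$\cD(q)$ is the Lie derivative of $\cV$-valued relative $1$-forms along
$\wt v(q)$. The operator $\mu\nabla_{\partial_p}$ extends holomorphically
across $D$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:mu}, the field $\wt v(q)$ preserves the ideal of $\mu$, and
hence its radical. It lifts $v(q)$ on $C_s-\{q\}$. Near $q$ it differs
from a holomorphic lift by $\mu(q)(q-p)^{-1}\partial_p$. This is the
Schiffer variation at $q$, and (1) follows by Serre duality.

The Lie derivative along $\wt v(q)$ acts on $K$ by
$\wt v(q)+\partial_p\Gamma$. So $\cD(q)$ induces the operator
$\cD(q)-\partial_p\Gamma$ on $\cV$. Fix $(s,p)\notin D$. By
Proposition~\ref{prop:poles}, the value of this operator at $(s,p)$ is,
as a function of $q$, a section of $L(p)$. It is thus a linear map from
$H^0(L(p))^*$ to the first order operators at $(s,p)$ with scalar symbol.

Taking symbols gives a linear map $H^0(L(p))^*\to T_{(s,p)}\cC$. Its
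image projects onto $T_sS$ and contains the residue $\mu(p)\partial_p$,
so the map is onto. It is bijective, because $h^0(L(p))\leq\dim S+1$.
Hence there is a unique holomorphic connection with
$$
\nabla_{\wt v(q)}=\cD(q)-\partial_p\Gamma(q,p)\qquad\text{for all }q .
$$

The fields $\wt v(q)$ satisfy relation \eqref{eq:commute}, whose
coefficients $\Gamma_{il},\lambda_{il}$ are functions on $S$. So their
Lie derivatives on $K$ satisfy it, and therefore so do the operators
$\nabla_{\wt v(q)}$. This says that the curvature vanishes on each pair
$\wt v(q_1),\wt v(q_2)$. Since these fields span, $\nabla$ is flat.
Finally, $\mu\nabla_{\partial_p}$ is the residue of
$\cD(q)-\partial_p\Gamma$ along $\Delta$, which is holomorphic on all of
$\cC$.
\end{proof}

\subsection{Recovering the periods}

\begin{lem}\label{lem:extension}
Let $\cN$ be a flat bundle on $S$, and let $\iota\colon F\to\cN$ be a map
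of bundles. Suppose that locally there is a bundle map
$\kappa\colon Q\otimes\cO_S\to\cN$ such that
$$
\nabla^{\cN}_{v(q)}\iota(f)=\kappa(\nabla^H_{v(q)}f)
$$
for all normalized $f$ and general $q$. Then $\iota$ extends uniquely to
a flat map $P\colon H\to\cN$, and $P|_Q=\kappa$.
\end{lem}

\begin{proof}
Define $P$ locally by $\iota$ and $\kappa$, and use flat frames. The
hypothesis says that $dP\cdot f=0$. Differentiating gives
$dP\wedge df=0$, that is,
$$
(v(q)P)(\nabla^H_{v(p)}f)=(v(p)P)(\nabla^H_{v(q)}f).
$$
Take $f$ vanishing at $q$. The right side is then zero by \eqref{eq:GM}.
As $p$ and $f$ vary, the vectors $\nabla^H_{v(p)}f$ span $Q$, by
\eqref{eq:GM}, (T1) and (T2). So $v(q)P$ vanishes on $F$ and on $Q$, and
$P$ is flat. Since $F$ and its derivatives span $H$, a flat extension is
unique. The local extensions therefore glue.
\end{proof}

In the isomonodromic case let $\VV$ be the local system of flat sections
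of $\cV$. The spaces $H^1(C_s-D,\VV)$ form a local system $H^1(\VV)$ on
$S$. Let $\Hpar(\VV)$ be the image in it of the cohomology with compact
supports. A section $f$ of $E$ on $C_s$ is a closed $\VV$-valued form off
$D$, so it has a class $[f]$.

\begin{prop}\label{prop:periods}
If $\mu\neq0$, the map $f\mapsto[f]$ extends to a flat map
$P\colon H\to H^1(\VV)$, whose image contains $\Hpar(\VV)$.
\end{prop}

\begin{proof}
In a flat frame near $q\notin D$, equation \eqref{eq:Rauch} reads
$$
b(q,p)f(q)=v(q)f(p)+\partial_p\big(\Gamma(q,p)f(p)\big).
$$
So the form $B(q,\cdot)$ has no residue at $q$, for general $q$ and hence
for all $q\notin D$. It therefore has a class in $E'_q\otimes H^1(\VV)$
for every $q\in C_s$. This class is holomorphic in $q$, since cycles may
be chosen to avoid a neighbourhood of any given point. We get an element
$$
\kappa\in H^0(E')\otimes H^1(\VV)=\Hom(Q,H^1(\VV)).
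$$
The derivative of $[f]$ along $v(q)$ is the class of the Lie derivative
$\cD(q)f=\la f(q),B(q,\cdot)\ra$. By \eqref{eq:GM} this class is
$\kappa(\nabla^H_{v(q)}f)$. Lemma~\ref{lem:extension} now gives $P$. Its
image contains the classes of the components of $B(q,\cdot)$, and of all
their derivatives in $q$.

Let $\psi$ be a smooth closed $\VV$-valued form with compact support in
$C_s-D$. We may assume that it vanishes near a general point $y$. Put
$\cV_1=\cV(my-\operatorname{div}\mu)$, with $m$ so large that
$H^1(C_s,\cV_1)=0$. Choose a smooth section $u$ of $\cV_1$ with
$\bar\partial u=\psi^{0,1}$. The form $\psi-\nabla u$ is closed and of
type $(1,0)$, so it is holomorphic off $D\cup\{y\}$. Near $D$ it is a
holomorphic section of $E$, by Theorem~\ref{thm:isomonodromic}(2). At $y$
it has a pole without residue.

The form $\partial_q^lB(q,\cdot)|_{q=y}$ has a pole of order $l+2$ at
$y$, with invertible leading coefficient and no residue. Subtracting
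components of these forms from $\psi-\nabla u$ leaves an element of
$H^0(E)=F_s$. Hence $[\psi]$ lies in the image of $P$.
\end{proof}

\section{Geometric characterization of the variations attached to finite
groups}

Let $H$ be a variation whose codifferential is of curve type $(h,r)$ at a
general point, with $h\geq2$. After a base change we have a family as in
Lemma~\ref{lem:families}, and a decomposition $H=\bigoplus H_i$ into
variations that stay irreducible under base change.

Let $E_i\subset E$ and $E'_i\subset E'$ be the subsheaves generated by
$F_i$ and $F'_i$. They span $E$ and $E'$, and $\la E_i,E'_l\ra=0$ for
$i\neq l$. Since the pairing is generically perfect, it follows that
$$
E=\bigoplus E_i,\qquad E'=\bigoplus E'_i,\qquad
F_i=\pi_*E_i,\qquad F'_i=\pi_*E'_i,
$$
and that $E_i$ and $E'_i$ have the same rank $r_i\geq1$. In particular
$\ell(H_i)=1$. By Remark~\ref{rem:intrinsic}, the operators $\cD(q)$
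preserve each $E_i$, and the section $\mu$ is algebraic.

\subsection{Isospectral case}

\begin{prop}\label{prop:exclude}
The section $\mu$ is not zero.
\end{prop}

\begin{proof}
Suppose that $\mu=0$. We use Theorem~\ref{thm:isospectral}. Since
$h\geq2$, after a base change we have $\cC=C\times S$ and $\Gamma=0$. The
kernel $B$ has at most a simple pole. Its residue is a map
$\beta\colon E'^*\otimes K\to E$, and $\varphi$ is the composite of
$\beta$ with the pairing $E\to E'^*\otimes L$. In particular, $\beta$
does not depend on the splitting. By \eqref{eq:Lax} and
\eqref{eq:Leibniz}, away from $q$ it intertwines the dual of $\cD'(q)$
with $\cD(q)$.

On a fibre, $\beta$ is not an isomorphism. Otherwise a non-zero $f\in F_s$
would be $\beta(w)$ for some $w\in H^0(E'^*\otimes K)$. For each $p$, the
$1$-form $w(q)B(q,p)$ in the variable $q$ would have a single simple
pole, with residue $f(p)$. The residue theorem would give $f=0$.

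Choose $p\in C$ at which $\beta$ is not surjective on this fibre. The
fields $v(q)$ with $q\neq p$ span the tangent bundle of $S$. So the
intertwining property shows that $\beta$ has constant rank along
$\{p\}\times S$. Let $\cN\neq0$ be its cokernel there.

The operators $\cD(q)$ act on $\cN$. They do so holomorphically in $q$,
even at $q=p$, because the image of $\varphi$ lies in that of $\beta$.
They thus depend linearly on $v(q)$ and define a connection on $\cN$,
which is flat by \eqref{eq:commute}. Likewise, the image of $B(\cdot,p)$
in $E'\otimes\cN$ is holomorphic, and defines $\kappa\colon Q\to\cN$. By
\eqref{eq:Rauch} and Lemma~\ref{lem:extension}, evaluation at $p$ extends
to a flat surjection $P\colon H\to\cN$.

Then $P$ is injective on some $H_i$. But by (T2), $F_i$ contains a
non-zero section that vanishes at $p$, and $P$ kills it. This is a
contradiction.
\end{proof}

\subsection{Isomonodromic case}

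We are now in the situation of Theorem~\ref{thm:isomonodromic}, and
$\VV=\bigoplus\VV_i$ with $\VV_i$ of rank $r_i$.

\begin{prop}\label{prop:Hi}
The map $P$ induces isomorphisms $H_i\simeq\Hpar(\VV_i)$.
\end{prop}

\begin{proof}
For $l\neq i$, the component $H_i\to H^1(\VV_l)$ of $P$ kills $F_i$, so
it is zero. By Proposition~\ref{prop:periods}, $P(H_i)$ contains
$\Hpar(\VV_i)$. The Euler characteristic formula shows that the latter
has rank at least $r_i(2h-2)>0$. Since $H_i$ is irreducible, the claim
follows.
\end{proof}

\begin{thm}\label{thm:complex}
Let $H$ be a variation whose codifferential is of curve type $(h,r)$ at a
general point, with $h\geq\max(2,r^2)$. Then there are a finite group
$G$, a faithful complex representation $V$ of dimension $r$ and, after a
base change, a complete family of $G$-covers of curves of genus $h$, such
that $H\simeq H(V)$ as variations of Hodge structure.
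\end{thm}

\begin{proof}
Let $n$ be the degree of $D$. The map $S\to\cM_{h,n}$ is algebraic, and
it is dominant by Theorem~\ref{thm:isomonodromic}(1). By
Theorem~\ref{thm:LL}, the monodromy of $\VV$ on a fibre is a finite group
$G\subset\GL(V)$, where $V$ is a stalk.

After a base change, $\cC-D\to S$ has a section. Its fundamental group is
then a semidirect product $\pi_1(C_s-D)\rtimes\pi_1(S)$. The monodromy of
$\pi_1(S)$ normalizes $G$, and after a further base change it centralizes
$G$. The map $\pi_1(C_s-D)\to G$ then extends trivially on $\pi_1(S)$. By
the Riemann existence theorem it defines a family of $G$-covers
$\wt\cC\to\cC$.

Decompose $\VV_i$ under $G\times\pi_1(S)$. By Proposition~\ref{prop:Hi},
$H_i$ is a sum of terms $H(U)\otimes\WW$, where $U$ is an irreducible
representation of $G$ and $\WW$ is a local system on $S$. Since
$H(U)\neq0$ and $H_i$ is irreducible, there is just one term,
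$$
H_i\simeq H(U_i)\otimes\WW_i ,
$$
and both factors are irreducible.

We show that $\WW_i$ has finite monodromy. Let $\sigma$ be an
automorphism of the field $\C$. The conjugate local system
$H_i^\sigma=H(U_i^\sigma)\otimes\WW_i^\sigma$ is again a constituent of
the cohomology of an abelian scheme, so $\ell(H_i^\sigma)\leq1$. The
system $\WW_i^\sigma$ is a constituent of
$H_i^\sigma\otimes H(U_i^\sigma)^*$, so it carries a polarizable
variation of Hodge structure. By \S\ref{sec:prym} we have
$\ell(H(U_i^\sigma))=1$. Additivity gives $\ell(\WW_i^\sigma)=0$. Thus
every conjugate of $\WW_i$ is unitary.

The monodromy eigenvalues of $H_i$ and of $H(U_i)$ are algebraic units,
so those of $\WW_i$ are too. By Kronecker's theorem they are roots of
unity. The monodromy group of $\WW_i$ is therefore a finitely generated
linear torsion group, and it is finite by Schur's theorem. After a base
change $\WW_i$ is trivial. It has rank one, since $H_i$ stays
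irreducible.

Hence $V=\bigoplus U_i$ and $H\simeq H(V)$. This isomorphism respects the
Hodge structures, by \S\ref{sec:vhs}. Let $n_0\leq n$ be the number of
actual branch points. The period map is an immersion, because $\theta$ is
onto. Locally it factors through $\cM_{h,n_0}$. Therefore
$$
\dim S\leq3h-3+n_0\leq3h-3+n\leq\dim S .
$$
So $n_0=n$ and the family is complete.
\end{proof}

For $r=1$ the group is cyclic, and we obtain a characterization that does
not need \S3.

\begin{cor}[cyclic groups]\label{cor:cyclic}
For a variation $H$ and an integer $h\geq2$, the following are
equivalent.
\begin{enumerate}
\item For general $s$, the map $\theta_s$ is the multiplication map of
two line bundles of degree at least $2h+3$ on a curve of genus $h$.
\item Both Hodge numbers of $H$ are at least $h+4$ and, after a base
change, $H$ is the eigenspace of a faithful character in a complete
family of cyclic covers of curves of genus $h$.
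\end{enumerate}
\end{cor}

\begin{proof}
A line bundle has degree at least $2h+3$ exactly when it has at least
$h+4$ independent sections. So (2) implies (1) by \S\ref{sec:prym}. The
converse follows from Example~\ref{ex:line} and
Theorem~\ref{thm:complex}.
\end{proof}

\section{Characterization of generalized Prym varieties}

It remains to put a rational structure on $V$ when $H$ is the whole
cohomology of an abelian scheme. We keep the notation of the proof of
Theorem~\ref{thm:complex}, so that $H_i=H(U_i)$ and $r_i=\dim U_i$. The
following lemma is a Torelli statement of the kind proved in \cite{LLS}.
In our situation it follows quickly from \S4.

\begin{lem}\label{lem:Torelli}
Let $U$ be an irreducible representation of $G$ such that
$H(U)\simeq H_i$ as local systems. Then $\dim U\geq r_i$. If equality
holds, then $U\simeq U_i$.
\end{lem}

\begin{proof}
By \S\ref{sec:vhs}, the isomorphism respects the Hodge structures. So it
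attaches to each $f\in F_i$ an invariant $U$-valued holomorphic form
$\omega_f$ on $\wt C_s$. Let $q$ be general. By
Theorem~\ref{thm:isomonodromic}(1) and \S\ref{sec:prym}, the class of
$\nabla^H_{v(q)}f$ modulo $F$ vanishes if $\omega_f(q)=0$. By
\eqref{eq:GM}, it vanishes only if $f(q)=0$. Hence $f(q)$ is a linear
function of $\omega_f(q)$, and $\dim U\geq r_i$. If equality holds, then
$f=u(\omega_f)$ for a meromorphic isomorphism $u$ between the flat
bundles on $\cC-D$ defined by $U$ and $U_i$.

Choose the splitting of \S4 compatibly with $H=\bigoplus H_i$. Let
$f\in F_i$ be normalized and zero at $(s,q)$. The field $\wt v(q)$ is
tangent to $D$, so it lifts to $\wt\cC$. It has simple poles over $q$,
where $\omega_f$ vanishes. The Lie derivative of $\omega_f$ along it is
therefore a holomorphic form on $\wt C_s$. Its class is
$\nabla^H_{v(q)}f=0$, so the form is zero. The Lie derivative $\cD(q)f$
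is also zero on $C_s$, by \eqref{eq:Rauch}. Therefore
$(\nabla_{\wt v(q)}u)(\omega_f)=0$.

At a general point, these $\omega_f$ span the fibre and the fields
$\wt v(q)$ span the tangent space. So $u$ is flat, and $U\simeq U_i$.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{thm}[Characterization]
Let $\cA\to S$ be an abelian scheme, and consider the following
conditions.
\begin{enumerate}
\item For general $s\in S$, the map $\theta_s$ is of curve type $(h,r)$.
\item There are a finite group $G$, a faithful rational representation
$V_\Q$ of dimension $r$ and, after a base change, a complete family over
$S$ of $G$-covers of curves of genus $h$, such that $\cA$ is isogenous to
$\Prym(V_\Q)$.
\end{enumerate}
If $h\geq\max(2,r^2)$, then {\rm(1)} implies {\rm(2)}. If
$h\geq h_0(r)$, then {\rm(2)} implies {\rm(1)}.
\end{thm}

\begin{proof}
$2.\Rightarrow1.$ An isogeny does not change $\theta$, so this is
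Theorem~\ref{thm:necessary}.

$1.\Rightarrow2.$ Let $H_\Q$ be the local system $H^1(\cA_s,\Q)$, and
apply Theorem~\ref{thm:complex} to $H=H_\Q\otimes\C$. Let $\mathcal U$ be
the set of isomorphism classes of the $U_i$. By Lemma~\ref{lem:Torelli},
applied in both directions, the irreducible local systems $H(U)$ with
$U\in\mathcal U$ are pairwise non-isomorphic.

Let $\sigma$ be an automorphism of $\C$. Since $H$ is defined over $\Q$,
for each $i$ there is an $l$ with $H(U_i^\sigma)\simeq H_l$. The lemma
gives $r_i\geq r_l$. Conjugating by $\sigma^{-1}$ gives $r_l\geq r_i$.
Hence $U_i^\sigma\simeq U_l$, and $\mathcal U$ is stable under all
$\sigma$.

The sum of isotypic components
$$
\bigoplus_{U\in\mathcal U}H(U)\otimes U^*\subset H^1(\wt C_s,\C)
$$
is therefore the complexification of a rational local system $M$ with an
action of $G$. Put
$$
V_\Q=\Hom_{\pi_1(S)}(M,H_\Q).
$$
By Schur's lemma $V_\Q\otimes\C\simeq\bigoplus U_i=V$, so $V_\Q$ is
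faithful and has dimension $r$. For the same reason the evaluation map
$$
(H^1(\wt C_s,\Q)\otimes V_\Q)^G=(M\otimes V_\Q)^G\longrightarrow H_\Q
$$
is an isomorphism of local systems. All the constituents have $\ell=1$,
so it is an isomorphism of variations of Hodge structure. Such an
isomorphism comes from an isogeny of abelian schemes, up to a rational
factor (\cite{D1}, 4.4.3).
\end{proof}

\begin{rem}
The proof is constructive. The first derivatives of the period map give
the quotient curve $C$ and the bundle $E$. The second derivatives give
the operators $\cD(q)$ by linear algebra. The branch points are the zeros
of $\mu$, and $G$ is the monodromy group of $\nabla$ on $C-D$. When
$V_\Q$ is a transitive permutation representation, $\cA$ is isogenous to
the family of Jacobians of the corresponding covers of degree $r$. For
the regular representation, these are the curves on which $G$ acts.
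\end{rem}

\end{document}
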